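\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[teor]{Definition}
\newtheorem{Ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\title{Representing maximal valued fields by power series: the exact range of Kaplansky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $p>0$ and let $\Gamma$ be an ordered abelian group. Kaplansky proved in 1942 that, under his hypothesis A, every maximal valued field of characteristic $p$ with residue field $k$ and value group $\Gamma$ is a power series field with a factor set. We determine all the pairs $(k,\Gamma)$ for which this conclusion holds, with no restriction on rank, cardinality or degree of imperfection. They are those for which, above the largest convex subgroup covered by hypothesis A, the convex subgroups of $\Gamma$ form a well-ordered chain with infinite cyclic jumps. For every other pair, we use pseudo-convergent sequences of transcendental type to build a maximal field which has a coefficient field and a cross-section, but is isomorphic to no power series field.\\

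\noindent MSC Primary 12J10, 12J20, 13A18, 13F25.
\end{abstract}

\section{Introduction}

In this paper $k$ is a field of characteristic $p>0$, $\Gamma$ is an ordered abelian group, and all fields have characteristic $p$. A valued field is \emph{of type $(k,\Gamma)$} if its residue field is $k$ and its value group is $\Gamma$. The basic examples are the power series fields $k((\Gamma,c))$, where $c$ is a factor set (see \S\ref{ss:series}). Krull \cite{Krull} showed that they are \emph{maximal}, that is, they have no proper immediate extension, and that every valued field has a maximal immediate extension. This leads to the structure problem for valued fields: is every maximal field of type $(k,\Gamma)$ a power series field? Equivalently, can the elements of any valued field of this type be expanded in series with coefficients in $k$ and exponents in $\Gamma$?

Immediate extensions are governed by the pseudo-convergent sequences of Ostrowski \cite{Ostrowski}. For instance, if the completion of $K$ is algebraically closed, then the generalized Fundamentalsatz of Peruginelli and Spirito \cite[Theorem 6.2]{PS} obtains each immediate extension of the valuation to $K(X)$ from a pseudo-convergent sequence of transcendental type. The structure problem concerns the result of adjoining pseudo-limits until there is none left to adjoin. Kaplansky \cite{Kap} answered it positively in residue characteristic $0$, and in characteristic $p$ under his \emph{hypothesis A}: the group $\Gamma$ is $p$-divisible, and $k$ is \emph{$p$-closed}, which means that every nonzero additive polynomial over $k$ is surjective on $k$. His theorem remains a basic tool; see \cite{Poonen} for another proof when $k$ is algebraically closed and $\Gamma$ is divisible, and \cite{Teissier} for recent work on it.

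Kaplansky also showed by examples that the conclusion can fail without hypothesis A (\cite[\S5]{Kap}; see the account in \cite[\S2.1]{KuAdd}). On the other hand the hypothesis is not necessary, as the case $\Gamma=\Z$ shows; discrete value groups of higher rank were studied by Mac Lane \cite{MacLane} and Kaplansky \cite{Kap2}. Later work \cite{KPR,BK1,BK2} has concentrated on whether two maximal immediate extensions of a field $K$ are isomorphic \emph{over $K$}. To our knowledge, the pairs $(k,\Gamma)$ for which the structure theorem holds had not been determined. We do this here.

Let $\Delta_0$ be the largest $p$-divisible convex subgroup of $\Gamma$ if $k$ is $p$-closed, and let $\Delta_0=0$ otherwise. Our main result (Theorem \ref{t:main}) is the following.

\begin{main}
Every maximal field of type $(k,\Gamma)$ is a power series field if and only if $\Gamma/\Delta$ has a least positive element for every convex subgroup $\Delta$ with $\Delta_0\subseteq\Delta\subsetneq\Gamma$.
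\end{main}

The ``if'' part is a transfinite combination of the theorems of Kaplansky and Cohen, and the new content is the converse. Its difficulty is that no subfield is kept fixed. A power series representation may use any coefficient field, any system of monomials and any factor set, and an obstruction to one choice may disappear for another. We deal with all the choices at once as follows. To each $\eta\in\{0,1\}^{\N}$ we attach a pseudo-convergent sequence and two ways of adjoining a pseudo-limit of it. In a power series field, whatever the representation, the way that can occur is a \emph{Borel} function of $\eta$. In an abstract immediate extension, it can be prescribed freely for continuum many $\eta$. A diagonal argument then gives the required field.

The diagonal argument is the one behind Bernstein sets. Altering the constant term of an additive equation is the classical source of non-uniqueness in \cite{Kap,KPR}, and the perturbed towers of $p$-th roots in \S\ref{ss:radical} imitate the standard constructions of non-free almost free abelian groups (see \cite{EM}).

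The paper is organized as follows. Section \ref{s:back} fixes the notation and isolates the two ways in which the condition of the theorem can fail. Section \ref{s:pos} proves the positive part. In Section \ref{s:slow} we construct the two kinds of extensions and prove the Borel property, and in Section \ref{s:main} we prove the main theorem. Section \ref{s:app} contains two applications. The failure occurs already for a rank one valuation of a rational function field, over any $k$ (Proposition \ref{p:rational}). Moreover, if $\Gamma$ is not cyclic, then hypothesis A is necessary for all fields of type $(k,\Gamma)$ to have a unique maximal immediate extension (Corollary \ref{c:unique}). This is the version of \cite[Open Problem 2]{KuLU} in which only the type is fixed. We do not solve that problem for an individual field, and we do not treat mixed characteristic.

\section{Background and notation}\label{s:back}

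We write $\N=\{1,2,\ldots\}$ and $\cc=2^{\aleph_0}$; ``almost all'' means ``all but finitely many''. For a valued field $(F,v)$, we denote by $\OO_v$, $\mm_v$, $vF$ and $Fv$ its valuation ring, maximal ideal, value group and residue field, and by $\overline F$ an algebraic closure. Embeddings and isomorphisms respect the valuation rings, but need not induce the identity on $k$ or $\Gamma$. An embedding is \emph{immediate} if it induces isomorphisms of the residue fields and of the value groups.

\subsection{Maximal fields and coarsenings}

A valued field is maximal if and only if each of its pseudo-convergent sequences has a pseudo-limit in it \cite[Theorem 4]{Kap}; equivalently, every nest of closed balls has nonempty intersection. A maximal field is complete and henselian.

If $\Delta$ is a convex subgroup of $vF$, let $v_\Delta\colon F^\times\to vF/\Delta$ be the corresponding coarsening. Its residue field $F_\Delta$ carries an induced valuation, still denoted by $v$, with value group $\Delta$ and residue field $Fv$. A nest of balls of $F_\Delta$ lifts to a nest of balls of $F$, so $F_\Delta$ is maximal if $F$ is.

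We will use the following standard fact \cite[Chap.\ VI, \S10.3, Theorem 1]{Bourbaki}.

\begin{lemma}\label{l:indep}
Let $(L,w)$ be an extension of $(F,w)$ and let $T',T''\subseteq L$. Suppose that the elements of $T'$ are units whose residues are algebraically independent over $Fw$, and that the values of the elements of $T''$ are rationally independent over $wF$. Then $T=T'\cup T''$ is algebraically independent over $F$, and the residue field and the value group of $F(T)$ are generated, over those of $F$, by these residues and values.
\end{lemma}

\subsection{Power series fields}\label{ss:series}

A \emph{factor set} is a normalized symmetric $2$-cocycle $c\colon\Gamma\times\Gamma\to k^\times$. The \emph{power series field} $k((\Gamma,c))$ consists of the formal sums $\sum a_\gamma t^\gamma$ with $a_\gamma\in k$ and well-ordered support, multiplied by the rule $t^\alpha t^\beta=c(\alpha,\beta)t^{\alpha+\beta}$. The value of a nonzero series is the minimum of its support. If $c=1$ we write $k((\Gamma))$, and $k(t^\Gamma)$ is then the subfield generated by $k$ and the $t^\gamma$.

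\begin{teor}[{Kaplansky \cite[Theorems 5 and 6]{Kap}}]\label{t:kap}
Suppose that $(k,\Gamma)$ satisfies hypothesis A. Then any two maximal immediate extensions of a field $F$ of type $(k,\Gamma)$ are isomorphic over $F$, and every maximal field of type $(k,\Gamma)$ is isomorphic to some $k((\Gamma,c))$.
\end{teor}

Let $H=k((\Gamma,c))$, let $\Delta$ be a convex subgroup and let $w=v_\Delta$. Every $a\in H$ can be written uniquely as
\begin{equation}\label{e:dec}
a=a^-+a^0+a^+,
\end{equation}
where the supports of the three terms lie below $\Delta$, inside $\Delta$ and above $\Delta$. Thus $H=H^-\oplus H^0\oplus H^+$, where $H^0$ is a subfield, $H^+=\mm_w$ and $H^0\oplus H^+=\OO_w$. Each summand is an $H^0$-vector space closed under multiplication. Since the Frobenius map is additive, \emph{the three projections commute with $a\mapsto a^p$}.

\subsection{Admissible pairs}

\begin{Def}
Let $\Delta_0$ be as in the Introduction. The pair $(k,\Gamma)$ is \emph{admissible} if $\Gamma/\Delta$ has a least positive element for every convex subgroup $\Delta$ with $\Delta_0\subseteq\Delta\subsetneq\Gamma$.
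\end{Def}

\begin{Ex}
\begin{enumerate}[(1)]
\item A subgroup of $\R$ forms an admissible pair with $k$ if and only if it is cyclic or hypothesis A holds. So $(\F_p,\Z[1/p])$ and $(\overline{\F}_p,\Z+\Z\sqrt2)$ are not admissible.
\item Order products lexicographically, with the last factor convex. Then $(k,\Z^n)$ is always admissible, $(k,\Z\times\Q)$ is admissible exactly when $k$ is $p$-closed, and $(k,\Q\times\Z)$ is never admissible.
\item The group $\bigoplus_{n\in\N}\Z e_n$ is admissible for every $k$ if $0<e_1\ll e_2\ll\cdots$, and for no $k$ if $e_1\gg e_2\gg\cdots>0$.
\end{enumerate}
\end{Ex}

Note that, if an ordered group has no least positive element, then for every $\epsilon>0$ and every $n\in\N$ there is an $\epsilon'>0$ with $n\epsilon'<\epsilon$.

\begin{lemma}\label{l:cases}
Suppose that $(k,\Gamma)$ is not admissible. Then there is a proper convex subgroup $\Delta$ such that $G=\Gamma/\Delta$ contains a sequence of positive elements tending to $0$, and one of the following holds.
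\begin{enumerate}[(I)]
\item For every $\epsilon\in G_{>0}$ there are $a\in k^\times$ and $\gamma\in\Gamma$ such that $0<\gamma+\Delta<\epsilon$, and either $a\notin k^p$ or $\gamma\notin p\Gamma$.
\item The field $k$ is perfect, some separable additive polynomial $P\in k[X]$ is not surjective on $k$, and some convex subgroup $\Gamma'\supsetneq\Delta$ is $p$-divisible.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a proper convex subgroup $\Delta\supseteq\Delta_0$ such that $\Gamma/\Delta$ has no least positive element. If $\Gamma/\Delta$ has a smallest nonzero convex subgroup, then this is a dense subgroup of $\R$, and the sequence exists. Otherwise, choose convex subgroups $C_1\supsetneq C_2\supsetneq\cdots$ containing $\Delta$, and replace $\Delta$ by their intersection. Positive elements $\gamma_n\in C_n\setminus C_{n+1}$ then give the sequence.

Suppose that (I) fails for some $\epsilon$. Then $k$ is perfect, and every $\gamma$ with $0<\gamma+\Delta<\epsilon$ lies in $p\Gamma$. Fix one such element $\gamma'$, and let $\Gamma'$ be the convex subgroup it generates. Each element of $\Gamma'$ has the form $n\gamma'+\gamma$ with $n\in\Z$ and $0<\gamma+\Delta\leq\gamma'+\Delta$. Hence $\Gamma'\subseteq p\Gamma$, and $\Gamma'$, being convex, is $p$-divisible. As $\Gamma'\not\subseteq\Delta_0$, the field $k$ is not $p$-closed. Write a nonzero additive polynomial which is not surjective as $P(X^{p^r})$, with $P$ additive and separable. Since $k$ is perfect, $P$ is not surjective either.
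\end{proof}

\section{Maximal fields of admissible type}\label{s:pos}

\begin{prop}\label{p:pos}
If $(k,\Gamma)$ is admissible, then every maximal field $M$ of type $(k,\Gamma)$ is isomorphic to a power series field.
\end{prop}
\begin{proof}
Consider a nonempty family of convex subgroups containing $\Delta_0$, and let $\Delta$ be its intersection. If $\Delta\neq\Gamma$, then the least positive element of $\Gamma/\Delta$ lies in every nonzero convex subgroup of $\Gamma/\Delta$. In any case, therefore, $\Delta$ belongs to the family. So the convex subgroups containing $\Delta_0$ form a well-ordered chain $(\Delta_\alpha)_{\alpha\leq\rho}$, with $\Delta_{\alpha+1}=\Delta_\alpha\oplus\Z\gamma_\alpha$ for some $\gamma_\alpha>0$, and with $\Delta_\lambda=\bigcup_{\alpha<\lambda}\Delta_\alpha$ at limit ordinals. In particular, $\Gamma=\Delta_0\oplus\bigoplus_{\alpha<\rho}\Z\gamma_\alpha$ as a group.

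The fields $M_\alpha=M_{\Delta_\alpha}$ are maximal. There is a value-preserving isomorphism $f_0\colon k((\Delta_0,c))\to M_0$ for some $c$: this is trivial if $\Delta_0=0$, and follows from Theorem \ref{t:kap} otherwise. Extend $c$ to $\Gamma$ through the projection onto $\Delta_0$, and put $H_\alpha=k((\Delta_\alpha,c))$. Let $S_\alpha$ and $R_\alpha$ be the valuation rings of $H_\alpha$ and $M_\alpha$. For $\alpha<\beta$ there are natural surjections $S_\beta\to S_\alpha$ and $R_\beta\to R_\alpha$, whose kernels consist of the elements with value above $\Delta_\alpha$. We construct by induction value-preserving isomorphisms $f_\alpha\colon H_\alpha\to M_\alpha$ compatible with these surjections.

The field $M_{\alpha+1}$ is complete for the discrete valuation $v_{\Delta_\alpha}$, and its residue field $M_\alpha$ has the same characteristic. By Cohen's theorem \cite{Cohen} it has a coefficient field, so that $M_{\alpha+1}=M_\alpha((\pi))$ for an element $\pi$ with $v(\pi)=\gamma_\alpha$. Since $H_{\alpha+1}=H_\alpha((t^{\gamma_\alpha}))$, we obtain $f_{\alpha+1}$ by applying $f_\alpha$ to the coefficients and sending $t^{\gamma_\alpha}$ to $\pi$.

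If $\lambda$ is a limit ordinal, then the completeness of $M_\lambda$ and $H_\lambda$ gives $R_\lambda=\varprojlim_{\alpha<\lambda}R_\alpha$ and $S_\lambda=\varprojlim_{\alpha<\lambda}S_\alpha$, and the $f_\alpha$ induce $f_\lambda$. It preserves values, because each element of $\Delta_\lambda$ lies in some $\Delta_\alpha$ with $\alpha<\lambda$. The map $f_\rho$ is the required isomorphism.
\end{proof}

\section{Immediate extensions associated to slow series}\label{s:slow}

In this section $(k,\Gamma)$ is not admissible, and $\Delta$ and $G$ are as in Lemma \ref{l:cases}. On a field with value group $\Gamma$ we write $w=v_\Delta$, and $\epsilon$ always denotes a positive element of $G$. Our base field is
\[
K=\text{the relative algebraic closure of }k((\Delta))(t^\gamma\mid\gamma\in\Gamma)\text{ in }k((\Gamma)).
\]
It is of type $(k,\Gamma)$, and $Kw=k((\Delta))$.

Fix a non-principal ultrafilter on $\N$. If $F$ is of type $(k,\Gamma)$, let $F^*$ be its ultrapower, equipped with the ultrapowers of $v$ and $w$, and let $[a_r]_r\in F^*$ be the class of a sequence $(a_r)$. The field $k$ is relatively algebraically closed in $F^*v$, and $vF^*/\Gamma$ is torsion-free.

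\subsection{Slow series}

\begin{Def}
Let $(L,w)$ be a valued extension of $(K,w)$, and extend $w$ to $\overline L$. Let $\sum u_n$ be a series with terms in a subfield $F$ of $L$, and with partial sums $s_n$.
\begin{itemize}
\item[-] The series is \emph{slow} if, for every $\epsilon$, we have $w(u_n)>-\epsilon$ for almost all $n$.
\item[-] An element $y\in\overline L$ is a \emph{sum} of the series if, for every $\epsilon$, we have $w(y-s_n)>-\epsilon$ for almost all $n$.
\item[-] The series is \emph{free over $F$} if it has no sum in $\overline F$.
\end{itemize}
\end{Def}

The last condition does not depend on the extension of $w$ to $\overline F$, since any two extensions are conjugate over $F$.

We will work with the subseries $\sum\eta_nu_n$, for $\eta\in\{0,1\}^\N$, of a series whose terms satisfy
\begin{equation}\label{e:u}
u_n\in K,\qquad w(u_1)<w(u_2)<\cdots<0,\qquad w(u_n)\to0.
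\end{equation}
If $\eta_n=1$ for infinitely many $n$, then the distinct partial sums of $\sum\eta_nu_n$ form a pseudo-convergent sequence, and each of its pseudo-limits is a sum. So these series have sums in every maximal immediate extension of $K$. Freeness plays the role of transcendental type, as the next lemma shows.

\begin{lemma}\label{l:imm}
Let $y\in L$ be a sum of a series which is free over $F$. Then $y$ is transcendental over $F$, and $F(y)^\times\subseteq F^\times(1+\mm_w)$. In particular, $F\subset F(y)$ is immediate for $w$, and for every valuation of which $w$ is a coarsening.
\end{lemma}
\begin{proof}
Let $b\in\overline F$. As $b$ is not a sum, there is an $\epsilon$ with $w(s_n-b)\leq-\epsilon$ for infinitely many $n$. Hence $w(y-b)\leq-\epsilon$, and $(s_n-b)/(y-b)\in1+\mm_w$ for almost all $n$. Factoring a nonzero $f\in F[X]$ over $\overline F$, we get $f(y)\neq0$ and $f(s_n)/f(y)\in1+\mm_w$ for almost all $n$.
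\end{proof}

\begin{lemma}\label{l:free}
Let $(u_n)$ satisfy \eqref{e:u}, and let $F$ be an immediate extension of $K$ of transcendence degree less than $\cc$. Then $\sum\eta_nu_n$ is free over $F$ for some $\eta\in\{0,1\}^\N$.
\end{lemma}
\begin{proof}
If $\eta$ and $\eta'$ first differ at $n$, then the differences of their partial sums eventually have the constant value $w(u_n)<0$. So the two series have no common sum.

Let $T'$ be a transcendence basis of $k((\Delta))$ over $\F_p$, let $T''$ be a set of monomials $t^\gamma$ whose $w$-values form a maximal rationally independent family in $G$, and put $T=T'\cup T''$. Then $K$ is algebraic over $\F_p(T)$. Choose a countable $T_0\subseteq T$ such that all the $u_n$ lie in the algebraic closure $L_0$ of $\F_p(T_0)$ in $\overline F$.

Suppose that all the series $\sum\eta_nu_n$ have sums in $\overline F$. We define a chain $(L_\beta)_{\beta\leq\cc}$ of algebraically closed subfields of $\overline F$, taking unions at limit ordinals. For $\beta<\cc$ the field $L_\beta$ has cardinality at most $|\beta|+\aleph_0<\cc$, so by the first paragraph one of the series is free over it. Let $y_\beta\in\overline F$ be a sum of this series, and let $L_{\beta+1}$ be the algebraic closure of $L_\beta(y_\beta)$.

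By Lemma \ref{l:imm}, the $y_\beta$ are algebraically independent over $L_0$. Since $wL_0$ is divisible and $L_0w$ is algebraically closed, the same lemma gives $wL_\cc=wL_0$ and $L_\cc w=L_0w$. By Lemma \ref{l:indep}, the set $T\setminus T_0$ is algebraically independent over $L_\cc$. Hence the $\cc$ elements $y_\beta$ are algebraically independent over $\F_p(T)$, and so over $K$. This contradicts the hypothesis on $F$.
\end{proof}

For each case of Lemma \ref{l:cases} we now choose a sequence $(u_n)$, and define what it means for a pair $(\eta,e)\in\{0,1\}^\N\times\{0,1\}$ to be \emph{realized} in a field. A pair realized in a field will be realized in all its immediate extensions.

When a power series field $H$ is given as an immediate extension of $K$, we identify its residue field and value group with those of $K$. The decomposition \eqref{e:dec} then refers to the series of $H$. We stress that the elements of $k\subset K$ need not be constant series of $H$, and that the $t^\gamma\in K$ need not be monomials of $H$.

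\subsection{The inseparable case}\label{ss:radical}

Assume (I). Choose monomials $x_n=t^{-\gamma_n}$ such that $u_n=x_n^{p^n}$ satisfies \eqref{e:u}. Choose also elements $d_n$ of the form $at^\gamma$, with $a\notin k^p$ or $\gamma\notin p\Gamma$, such that
\[
w(d_n)>0\qquad\text{and}\qquad p^nw(d_n)\to0.
\]
The leading term of $d_n$ cannot be cancelled by a $p$-th power. Thus, for every $z$ in an immediate extension of $k(t^\Gamma)$,
\begin{equation}\label{e:min}
v(z^p+d_n)=\min\{pv(z),v(d_n)\}.
\end{equation}

\begin{Def}
The pair $(\eta,e)$ is \emph{realized} in an immediate extension $F$ of $k(t^\Gamma)$ if there are $y_0,y_1,\ldots\in F$ such that
\begin{equation}\label{e:tower}
y_{n-1}=(\eta_nx_n+y_n)^p+e\,d_n\qquad\text{for all }n\in\N.
\end{equation}
\end{Def}

\begin{prop}\label{p:realI}
Let $F$ be an immediate extension of $K$ over which $\sum\eta_nu_n$ is free, and let $e\in\{0,1\}$. Then $(\eta,e)$ is realized in an immediate extension of $F$ of transcendence degree $1$.
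\end{prop}
\begin{proof}
For $n\geq0$, put
\[
y_n=\Big[\sum_{j=n+1}^{r}\eta_jx_j^{p^{j-n}}+e\sum_{j=n+1}^{r}d_j^{p^{j-n-1}}\Big]_r\in F^*.
\]
These elements satisfy \eqref{e:tower}. Since $w(d_j)>0$, the element $y_n$ is a sum of the slow series $\sum_{j>n}\eta_jx_j^{p^{j-n}}$. This series is free over $F$: if $b\in\overline F$ were a sum of it, then $b^{p^n}+\sum_{j\leq n}\eta_ju_j$ would be a sum of $\sum\eta_ju_j$. By Lemma \ref{l:imm}, each $F(y_n)$ is immediate over $F$. The fields $F(y_n)$ form a chain of algebraic extensions of $F(y_0)$, and we take their union.
\end{proof}

\begin{prop}\label{p:borelI}
Let $H$ be a power series field which is an immediate extension of $k(t^\Gamma)$. Then there is a Borel set $B\subseteq\{0,1\}^\N$ such that, whenever $(\eta,e)$ is realized in $H$, we have $\eta\in B$ if and only if $e=0$.
\end{prop}
\begin{proof}
Put $I_\epsilon=\{a\in H\mid w(a)\geq\epsilon\}$, and write $H^{p^n}$ for the subfield of $p^n$-th powers. Let
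\begin{equation}\label{e:B}
B=\Big\{\eta\ \Big|\ \text{there is an $\epsilon$ such that }\sum_{j\leq n}\eta_j(x_j^+)^{p^j}\in H^{p^n}+I_\epsilon\text{ for all }n\Big\}.
\end{equation}
For fixed $\epsilon$ and $n$ the condition involves only $\eta_1,\ldots,\eta_n$, and we may let $\epsilon$ run through a sequence tending to $0$. So $B$ is a countable union of closed sets.

Let $y_n\in H$ satisfy \eqref{e:tower}, and put $D_n=\sum_{j\leq n}d_j^{p^{j-1}}$. The projection $a\mapsto a^+$ commutes with the Frobenius map and fixes each $d_j$. Applying it to \eqref{e:tower} and iterating, we get
\[
y_0^+=(y_n^+)^{p^n}+\sum_{j\leq n}\eta_j(x_j^+)^{p^j}+eD_n\qquad\text{for all }n.
\]
The left-hand side lies in some $I_\epsilon$. Hence $\eta\in B$ if $e=0$.

Suppose that $e=1$ and $\eta\in B$. Then there are an $\epsilon$ and elements $z_n\in H$ such that $z_n^{p^n}+D_n\in I_\epsilon$ for all $n$. However,
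\[
z_n^{p^n}+D_n=\big(\cdots\big((z_n^p+d_n)^p+d_{n-1}\big)^p+\cdots\big)^p+d_1,
\]
so \eqref{e:min} gives $v(z_n^{p^n}+D_n)\leq p^{n-1}v(d_n)$. Thus $\epsilon\leq p^{n-1}w(d_n)$ for all $n$, contrary to the choice of the $d_n$.
\end{proof}

\subsection{The separable case}\label{ss:sep}

Assume (II). Write $P=\sum_{i=0}^mb_iX^{p^i}$ with $b_0b_m\neq0$, and fix $\theta\in k\setminus P(k)$. We regard the $b_i$ and $\theta$ as elements of $K$. In any valued extension of $K$ we have $P(\OO_v)\subseteq\OO_v$, and
\begin{equation}\label{e:P}
v(P(z))=p^mv(z)\qquad\text{if }v(z)<0.
\end{equation}
For an immediate extension $N$ of $K$, let $N'$ be the valuation ring of $v_{\Gamma'}$ on $N$.

\begin{lemma}\label{l:chi}
Let $N$ be a maximal immediate extension of $K$. Then $N'=P(N')+\OO_v$. Sending $P(z)+o$, with $o\in\OO_v$, to the class of the residue of $o$ defines a group homomorphism
\[
\chi\colon N'\longrightarrow k/P(k),
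\]
whose kernel is $N'\cap P(N)$.
\end{lemma}
\begin{proof}
Let $a\in N'$, and suppose that $\mu(z)=v(P(z)-a)$ is negative for all $z\in N'$. Then $\mu(z)\in\Gamma'$. By \eqref{e:P}, the set $\{z'\in N'\mid\mu(z')\geq\mu(z)\}$ is the closed ball of $N$ with center $z$ and radius $\mu(z)/p^m$. These balls form a nest, so they have a common point $z$, at which $\mu$ is maximal. Since $k$ is perfect and $\Gamma'$ is $p$-divisible, there is an $h\in N'$ with $v(b_mh^{p^m}+P(z)-a)>\mu(z)$. As $v(h)<0$, the other terms of $P(h)$ also have value greater than $\mu(z)$. Hence $\mu(z+h)>\mu(z)$, a contradiction.

By \eqref{e:P}, $P(z)\in\OO_v$ implies $z\in\OO_v$, so $\chi$ is well defined; similarly, $P(z)\in N'$ implies $z\in N'$. If the residue of $o$ lies in $P(k)$, then $o\in P(\OO_v)$ by Hensel's Lemma, because $b_0\neq0$. This gives the kernel.
\end{proof}

Suppose that $a\in K$, and that its support in $k((\Gamma))$ consists of negative elements of $\Gamma'$. Write $a=P(z)+o$ in $k((\Gamma))$, and let $z'$ be the part of $z$ with negative exponents. Then $a=P(z')$, and $z'\in K$ because $K$ is relatively algebraically closed. In particular,
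\begin{equation}\label{e:K}
at^{-\gamma}\in P(K)\qquad\text{whenever }a\in k((\Delta)),\ \gamma\in\Gamma',\ \gamma>\Delta.
\end{equation}

Choose monomials $u_n=t^{-\gamma_n}$, with $\gamma_n\in\Gamma'$, satisfying \eqref{e:u}. Given $\eta$, put $s_n=\sum_{j\leq n}\eta_ju_j$. Every sum of $\sum\eta_nu_n$ in an immediate extension $N$ of $K$ lies in $N'$.

\begin{Def}
The pair $(\eta,e)$ is \emph{realized} in an immediate extension $F$ of $K$ if $F$ contains a sum $y$ of $\sum\eta_nu_n$ such that
\[
u_n(y-s_n)-e\theta\in P(F)\qquad\text{for all }n\in\N.
\]
\end{Def}

\begin{prop}\label{p:realII}
Let $F$ be an immediate extension of $K$ over which $\sum\eta_nu_n$ is free, and let $e\in\{0,1\}$. Then $(\eta,e)$ is realized in an immediate extension of $F$ of transcendence degree $1$.
\end{prop}
\begin{proof}
Let $N$ be a maximal immediate extension of $F$, and let $y'\in N$ be a sum of the series. Choose $a_n\in k$ with $\chi\big(u_n(y'-s_n)+a_n-e\theta\big)=0$, and put
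\[
y'_r=y'+\sum_{j\leq r}a_j/u_j.
\]
The element $a_ju_n/u_j$ lies in $\mm_v$ if $j<n$, and in $P(K)$ if $j>n$, by \eqref{e:K}. In both cases it is killed by $\chi$. Therefore $u_n(y'_r-s_n)-e\theta\in P(N)$ whenever $n\leq r$.

Let $y=[y'_r]_r\in N^*$. Then $u_n(y-s_n)-e\theta\in P(N^*)$ for every $n$. Moreover $w(y-y')>0$, so $y$ is a sum of the series, and $F(y)$ is immediate over $F$ by Lemma \ref{l:imm}. Let $E$ be the relative algebraic closure of $F(y)$ in $N^*$. Its residue field is an algebraic extension of $k$ inside $N^*v$, and so is equal to $k$. Likewise, its value group is $\Gamma$. Finally, $E$ contains every solution in $N^*$ of the equations $P(Z)=u_n(y-s_n)-e\theta$. So $(\eta,e)$ is realized in $E$.
\end{proof}

\begin{prop}\label{p:borelII}
Let $H$ be a power series field which is an immediate extension of $K$. Then there is a Borel set $B\subseteq\{0,1\}^\N$ such that, whenever $(\eta,e)$ is realized in $H$, we have $\eta\in B$ if and only if $e=0$.
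\end{prop}
\begin{proof}
Since $H$ is maximal, Lemma \ref{l:chi} provides $\chi\colon H'\to k/P(k)$. We first prove two properties of this map.

\smallskip
\emph{(a) There is an $\epsilon_0$ such that $\chi(a)=0$ for all $a\in H^-$ with $w(a)>-\epsilon_0$.}

We have $b_i=b_i^0+b_i^+$, and $b_i^0\in\OO_v$ has the same residue as $b_i$. Choose a positive $\epsilon_0\in\Gamma'/\Delta$ with $\epsilon_0\leq w(b_i^+)$ for all $i$. Let $a\neq0$ be as in (a), and write $a=P(z)+o$ with $o\in\OO_v$. By \eqref{e:P}, $w(z^{p^i})\geq w(a)>-\epsilon_0$ for $i\leq m$, so $b_i^+z^{p^i}\in H^+$. Projecting onto $H^0$, we obtain
\[
0=\sum_{i=0}^mb_i^0(z^0)^{p^i}+o^0.
\]
Here $o^0\in\OO_v$ has the same residue as $o$, and $b_m^0$ is a unit. Hence $z^0\in\OO_v$, and the residue of $o$ lies in $P(k)$.

\smallskip
\emph{(b) If $a\in H$ and $w(a)\geq0$, then $\chi(u_na)=0$ for almost all $n$.}

The valued field $H_\Delta$ is an immediate extension of the maximal field $K_\Delta=k((\Delta))$, so the two coincide. Thus $a=a_1+a_2$, with $a_1\in k((\Delta))\subset K$ and $w(a_2)>0$. Now $u_na_1\in P(K)$ by \eqref{e:K}, while $u_na_2\in\mm_w$ for almost all $n$.

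\smallskip
Define
\[
B=\big\{\eta\ \big|\ \text{for almost all $n$, we have }\chi\big(u_n(s_r^--s_n)\big)=0\text{ for almost all }r\big\}.
\]
For fixed $n$ and $r$ the condition involves finitely many coordinates of $\eta$, so $B$ is Borel.

Let $y\in H$ realize $(\eta,e)$, and fix $n$ with $w(u_n)>-\epsilon_0$. Put $h_r=y^--s_r^-=(y-s_r)^-$. For every $\epsilon$, we have $w(h_r)>-\epsilon$ for almost all $r$. Consider the equality
\[
u_nh_r=(u_n^-+u_n^0)h_r+u_n^+h_r.
\]
For almost all $r$, the first summand is an element of $H^-$ with $w$-value greater than $-\epsilon_0$, and the second lies in $\mm_w$. By (a), it follows that
\[
\chi\big(u_n(s_r^--s_n)\big)=\chi\big(u_n(y^--s_n)\big)\qquad\text{for almost all }r.
\]
By (b), applied to $y^0+y^+$, for almost all $n$ the right-hand side equals $\chi(u_n(y-s_n))$, which is the class of $e\theta$. This class vanishes exactly when $e=0$.
\end{proof}

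\section{The converse of Kaplansky's theorem}\label{s:main}

\begin{teor}\label{t:main}
Let $k$ be a field of characteristic $p>0$ and let $\Gamma$ be an ordered abelian group. The following are equivalent.
\begin{enumerate}[(i)]
\item Every valued field of characteristic $p$ and of type $(k,\Gamma)$ has an immediate embedding into a power series field.
\item Every maximal field of characteristic $p$ and of type $(k,\Gamma)$ is isomorphic to a power series field.
\item The pair $(k,\Gamma)$ is admissible.
\end{enumerate}
If these conditions fail, then $k(t^\Gamma)$ has a maximal immediate extension which is not isomorphic to $k((\Gamma,c))$ for any factor set $c$.
\end{teor}
\begin{proof}
Conditions (i) and (ii) are equivalent, because maximal immediate extensions exist and an immediate embedding of a maximal field is surjective. Proposition \ref{p:pos} shows that (iii) implies (ii).

Suppose that $(k,\Gamma)$ is not admissible. We use the notation of \S\ref{ss:radical} if case (I) of Lemma \ref{l:cases} holds, and that of \S\ref{ss:sep} otherwise. There are $\cc$ Borel subsets of $\{0,1\}^\N$; list them as $(B_\alpha)_{\alpha<\cc}$.

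We construct a chain $(F_\alpha)_{\alpha\leq\cc}$ of immediate extensions of $F_0=K$, such that $F_\alpha$ has transcendence degree at most $|\alpha|$ over $K$. At limit ordinals we take unions. Given $F_\alpha$ with $\alpha<\cc$, Lemma \ref{l:free} gives an $\eta^\alpha$ such that $\sum\eta^\alpha_nu_n$ is free over $F_\alpha$. Put
\[
e_\alpha=\begin{cases}1,&\text{if }\eta^\alpha\in B_\alpha,\\ 0,&\text{if }\eta^\alpha\notin B_\alpha.\end{cases}
\]
By Proposition \ref{p:realI} or \ref{p:realII}, the pair $(\eta^\alpha,e_\alpha)$ is realized in an immediate extension $F_{\alpha+1}$ of $F_\alpha$ of transcendence degree $1$.

Suppose that $F_\cc$ has an immediate embedding into a power series field $H$, and identify it with its image. The Borel set given by Proposition \ref{p:borelI} or \ref{p:borelII} is equal to $B_\alpha$ for some $\alpha$. Since $(\eta^\alpha,e_\alpha)$ is realized in $H$, we have $\eta^\alpha\in B_\alpha$ if and only if $e_\alpha=0$. This contradicts the definition of $e_\alpha$. Hence (i) fails, and any maximal immediate extension of $F_\cc$ has the property in the last claim.
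\end{proof}

\begin{oss}
\begin{enumerate}[(1)]
\item The maximal field just constructed contains $k$ and all the $t^\gamma$. So the obstruction is not the lack of a coefficient field or of a cross-section.
\item If $k$ is perfect and $\Gamma$ is $p$-divisible, then all maximal fields of type $(k,\Gamma)$ are tame, and hence elementarily equivalent to $k((\Gamma))$ by \cite{KuTame}. If $\Gamma\neq0$ and $k$ is not $p$-closed, one of them is nevertheless not a power series field.
\item Let $\Gamma\neq\Z$ be elementarily equivalent to $\Z$. Then $\Delta_0=0$ and $\Gamma/\Z$ is nonzero and divisible, so $(\F_p,\Gamma)$ is not admissible. Thus the characterization of $\F_p((t))$ as the only maximal field of its type extends to no nonstandard value group.
\end{enumerate}
\end{oss}

\section{Rational function fields and uniqueness}\label{s:app}

The field $F_\cc$ above has uncountable transcendence degree. For some value groups the Borel set can be computed, and then the obstruction appears on a rational function field.

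\begin{prop}\label{p:rational}
Let $k$ be any field of characteristic $p$, and let $\Gamma=\Z+\Z\sqrt2\subset\R$. Then the rational function field in four variables over $k$ has a valuation, trivial on $k$ and of type $(k,\Gamma)$, for which it has no immediate embedding into a power series field.
\end{prop}
\begin{proof}
Case (I) holds with $\Delta=0$ and $w=v$. Put $S=t^1$ and $T=t^{\sqrt2}$, so that $k(t^\Gamma)=k(S,T)$. We can take the $x_n$ and the $d_n$ of \S\ref{ss:radical} to be Laurent monomials in $S$ and $T$. By Lemma \ref{l:free}, choose $\eta$ with $\sum\eta_nu_n$ free over $K$. Let $y_0,y_1,\ldots$ be the elements realizing $(\eta,1)$ in the proof of Proposition \ref{p:realI}.

We claim that $(\eta,1)$ is not realized in any power series field $H$ which is immediate over $k(S,T)$. There is an $\epsilon$ such that each of $S$ and $T$ is the product of a monomial of $H$ and an element of $1+I_{2\epsilon}$. The same then holds for every $x_j$. Since $v(x_j)$ is negative and tends to $0$, we get $x_j^+\in I_\epsilon$ for almost all $j$, and so for all $j$ after decreasing $\epsilon$. Hence the set $B$ in \eqref{e:B} is all of $\{0,1\}^\N$, and the claim follows from the proof of Proposition \ref{p:borelI}.

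Let $L_n=\F_p(S,T,y_n)$ and $L=\bigcup_nL_n$. By Lemma \ref{l:imm}, $L$ is immediate over $\F_p(S,T)$. The extension $L_0\subset L_n$ is simple and purely inseparable of degree $p^n$, so its only intermediate fields are the $L_j$. Consequently, for any nonzero $a_j\in\F_p(S,T)$, the element $X_n=\sum_{j=1}^na_jy_j$ generates $L_n$ over $L_0$. Thus $y_j=R_{j,n}(X_n)$ for $j\leq n$, with suitable polynomials $R_{j,n}$ over $L_0$.

Choose the $a_n$ recursively, with values growing so fast that $X=\lim X_n$ exists in the completion $\widehat L$ and satisfies $v(y_j-R_{j,n}(X))>n$ for all $j\leq n$. At each step we may allow two choices of $a_n$ with different values, and take all the later terms of larger value than both. This produces $\cc$ different limits. As $L_0$ is countable, we can take $X$ transcendental over $L_0$.

Let $F=k(S,T,y_0,X)$, inside the completion of $K(y_0,y_1,\ldots)$. It is of type $(k,\Gamma)$. The field $\widehat L$ has residue field $\F_p$, so it is linearly disjoint from $k$ over $\F_p$. Therefore $S,T,y_0,X$ are algebraically independent over $k$. An immediate embedding of $F$ into a power series field would extend to the completion of $F$, which contains every $y_j$. This contradicts the claim.
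\end{proof}

Finally, we determine the exact range of the uniqueness statement in Theorem \ref{t:kap}.

\begin{cor}\label{c:unique}
Let $\Gamma\neq0$. Every valued field $F$ of characteristic $p$ and of type $(k,\Gamma)$ has a unique maximal immediate extension, up to isomorphism over $F$, if and only if $\Gamma\cong\Z$ or $(k,\Gamma)$ satisfies hypothesis A.
\end{cor}
\begin{proof}
If $\Gamma\cong\Z$, the only maximal immediate extension is the completion; under hypothesis A we apply Theorem \ref{t:kap}. Suppose that neither condition holds. If $(k,\Gamma)$ is not admissible, then uniqueness fails for $k(t^\Gamma)$ by Theorem \ref{t:main}.

Let $(k,\Gamma)$ be admissible. Then there is a convex subgroup $0\neq\Delta\neq\Gamma$ such that $\Gamma/\Delta$ has a least positive element $\gamma+\Delta$: in the notation of Proposition \ref{p:pos}, take $\Delta_0$ if it is nonzero, and $\Delta_1$ otherwise. Note that $\gamma\notin p\Gamma$. Let $0<\delta\in\Delta$, and choose $z\in k((t^\delta))$ transcendental over $k(t^\delta)$ (see \cite{MS}). By Lemma \ref{l:indep}, $z$ is transcendental over $k(t^\Delta)$.

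Let $F=k(t^\Gamma)(z^p)\subset k((\Gamma))$, and let $E=F(y)$, where $y^p=z^p+t^\gamma$. Then $F_\Delta=k(t^\Delta)(z^p)$, and the $v_\Delta$-residue of $y$ is $z$, which has degree $p$ over $F_\Delta$. Since $[E:F]\leq p$, we get $v_\Delta E=v_\Delta F$ and $E_\Delta=k(t^\Delta)(z)$. As $E_\Delta$ is purely inseparable over $F_\Delta$, its valuation is the one induced by $k((\Delta))$. Hence $E$ is immediate over $F$. In a maximal immediate extension of $E$, the element $z^p\in F$ is not a $p$-th power, for otherwise $t^\gamma$ would be one. So this extension is not isomorphic to $k((\Gamma))$ over $F$.
\end{proof}

\end{document}
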